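\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}

\title{\textbf{Orthogonal Polynomial Duality\\ and Permutations of Two Boxes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Franceschini and Giardin\`a proved that classical orthogonal polynomials are duality functions for six Markov processes: exclusion, inclusion, independent walkers, the Brownian momentum and energy processes, and the Kipnis-Marchioro-Presutti model. We deduce all six relations from the identity $|\pi A\cap B|=|A\cap\pi^{-1}B|$, where $\pi$ permutes the places in two boxes of capacity $c$. Averaging over $A$ and $B$ gives the relation for exclusion. That relation is rational in $c$, and at negative $c$ it is the relation for inclusion. The other four follow by elementary limits and a change of variables. Nothing is needed about the polynomials except their defining sums, and nothing about the processes except their generators.
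\end{abstract}

\section{Motivations and main results}

\subsection{Introduction}

A duality relation expresses the evolution of certain observables of a Markov process through a second process, often one with only a few particles. It is a basic tool for interacting particle systems \cite{Liggett} and for models of heat conduction \cite{KMP}. Franceschini and Giardin\`a \cite{FG} showed that, for six conservative models, the observables can be taken to be the orthogonal polynomials of the stationary product measure. They treated five of the models one at a time, by substituting recurrence, difference and raising relations into the generator and collecting terms. The sixth was obtained by thermalization.

Other proofs of these relations have since been found. Redig and Sau \cite{RS1} use generating functions to pass to differential operators, for which duality is checked directly. In \cite{Gro,FGG} the polynomials intertwine representations of a Lie algebra; see \cite{GR} for the algebraic approach in general. The shortest arguments we know start from the older, non-orthogonal dualities of \cite{GKRV}, or from the commutation of the dynamics with the removal of a particle. They then take a scalar product \cite{CFGGR}, apply a symmetry \cite{CFGGR,FRS}, or orthogonalize with respect to a reversible measure \cite{FJRW}. In each of these approaches, some algebraic identity for the generator has to be established first, and then converted into the statement about orthogonal polynomials.

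The proof given here has neither of these two stages. We write the duality function as an average of $(1-z)^{|A\cap B|}$ over two random sets. Duality then says that permuting one set has the same effect on the intersection as permuting the other one backwards.

\subsection{Results}

Let $G=(V,E)$ be a finite graph. Every generator below is a sum, over the edges of $G$, of copies of one operator acting on the variables at the two endpoints. These two-site operators are written out in Sections \ref{sec:self} and \ref{sec:dual}. As in \cite{FG}, duality is defined through generators; Remark \ref{rem:proc} gives the statement for the processes.

\begin{deff}[Duality]
The generators $L$ and $L^{dual}$ are \emph{dual} with duality function $D$ if
\begin{equation}\label{dual}
[LD(\cdot,\n)](\x)=[L^{dual}D(\x,\cdot)](\n)
\end{equation}
for all configurations $\x$ and $\n$. If $L^{dual}=L$, we call $L$ \emph{self-dual}.
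\end{deff}

We write $K_n,M_n,C_n,L_n^{(2k-1)},H_n$ for the Krawtchouk, Meixner, Charlier, Laguerre and Hermite polynomials, normalized as in \cite{FG,NSU}. Their explicit expressions \cite{KLS,NSU} are recalled where they are used.

\begin{teor}[Franceschini--Giardin\`a]\label{teo}
Let $2j$ be a positive integer, $0<p<1$ and $k,\lambda,\theta,\sigma>0$. The following relations hold with $D(\x,\n)=\prod_{i\in V}d(x_i,n_i)$.
\begin{enumerate}
\item[i)] {\bf Self-duality}
\begin{center}\upshape\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
\textit{Process}&\textit{Stationary marginal}&$d(x,n)$\\ \hline
SEP($j$)&Binomial$(2j,p)$&$K_n(x)/\binom{2j}{n}$\\
SIP($k$)&Negative Binomial$(2k,p)$&$\frac{\Gamma(2k)}{\Gamma(2k+n)}M_n(x)$\\
IRW&Poisson$(\lambda)$&$C_n(x)$
\end{tabular}
\end{center}
\item[ii)] {\bf Duality}
\begin{center}\upshape\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
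\textit{Process}&\textit{Stationary marginal}&$d(x,n)$&\textit{Dual process}\\ \hline
BEP($k$)&Gamma$(2k,\theta)$&$\frac{n!\,\Gamma(2k)}{\Gamma(2k+n)}L_n^{(2k-1)}(x/\theta)$&SIP($k$)\\
KMP($k$)&Gamma$(2k,\theta)$&$\frac{n!\,\Gamma(2k)}{\Gamma(2k+n)}L_n^{(2k-1)}(x/\theta)$&dual-KMP($k$)\\
BMP&Gaussian$(0,\sigma^2)$&$\frac{1}{(2n-1)!!}H_{2n}\big(x/\sqrt{2\sigma^2}\big)$&SIP($\frac14$), at speed $4$
\end{tabular}
\end{center}
\end{enumerate}
\end{teor}

\begin{oss}
The second column only identifies the parameters of the polynomials. Stationarity and orthogonality are classical \cite{GKRV,CGGR,NSU}, and we use neither. The formulas in \cite{FG} are written for $\theta=1$ and $\sigma^2=1/2$. The speed $4$ in the last row, and the sign of the drift in \eqref{bep} below, are those that occur in the computations of \cite{FG}.
\end{oss}

\subsection{Comments}

\paragraph{Strategy of the proof.}
All six relations are read off from Lemma \ref{key}, which concerns two boxes of capacity $c$. Transpositions between the boxes give SEP for $c=2j$, SIP for $c=-2k$, and IRW as $c\to\infty$. A uniform permutation gives the dual KMP process for $c=-2k$. When one of the two configurations has many particles, SIP becomes BEP and dual-KMP becomes KMP. Finally, BMP is BEP in the squared variables.

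\paragraph{Old and new ingredients.}
Splitting a site of SEP($j$) into $2j$ places is the ladder construction of \cite[Section 4.1]{GKRV}. The closest earlier work is \cite[Section 5.5]{RS2}, where Redig and Sau derive self-duality functions of SEP($j$) from those of the ladder. For the exclusion process our argument is a version of theirs, and we claim no novelty for it. Writing Krawtchouk polynomials as averages over subsets is classical; see \cite{Koo}. The formal correspondence $2j\leftrightarrow-2k$ is well known, and continuation in the spin is a standard device for vertex models \cite{CP}. The limits between the processes can be found in \cite{GKRV,CGGR}, and those between the polynomials in \cite[Chapter 9]{KLS}. The reduction of the Hermite case to the Laguerre case is noted in \cite{Gro}.

What we add is the observation that the counting argument, continued to negative capacity, already proves the whole theorem, including the KMP relation. It replaces the representation theory, the classical dualities, the reversibility and the special function identities on which the other proofs draw. The methods of \cite{FRS,FJRW} also cover reservoirs and continuous space, which we do not discuss.

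\subsection{Paper organization}

Section \ref{sec:pre} contains the identity for two boxes. Parts i) and ii) of Theorem \ref{teo} are deduced from it in Sections \ref{sec:self} and \ref{sec:dual}.

\section{Preliminaries: an identity for two boxes}\label{sec:pre}

Since $D$ is a product over sites and the generators are sums over edges, it suffices to prove \eqref{dual} for a single edge. So let $\x=(x_1,x_2)$, $\n=(n_1,n_2)$ and $|\x|=x_1+x_2$. Every dual process conserves $|\n|$, so a factor $b^n$ in $d(x,n)$, with $b\ne0$, does not affect \eqref{dual}.

For real $a$ we put $(a)_m=a(a+1)\cdots(a+m-1)$ and $\binom am=(-1)^m(-a)_m/m!$. For $x,n\in\N_0$ define
\begin{equation}\label{F}
F_{c,z}(x,n)=\sum_{m=0}^{\min(x,n)}\frac{\binom xm\binom nm}{\binom cm}\,(-z)^m={}_2F_1(-n,-x;-c;z),
\end{equation}
and let $D_{c,z}(\x,\n)=F_{c,z}(x_1,n_1)F_{c,z}(x_2,n_2)$. With $\vv=(1,-1)$, define
\begin{align*}
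S_cf(\x)&=x_1(c-x_2)\,[f(\x-\vv)-f(\x)]+x_2(c-x_1)\,[f(\x+\vv)-f(\x)],\\
T_cf(\x)&=\sum_{r=0}^{|\x|}\frac{\binom cr\binom c{|\x|-r}}{\binom{2c}{|\x|}}\,[f(r,|\x|-r)-f(\x)],
\end{align*}
where terms with coefficient zero are omitted.

\begin{lemm}\label{key}
Let $z\in\mathbb R$, and let $Q$ be $S_c$ or $T_c$. Then
\begin{equation}\label{main}
[QD_{c,z}(\cdot,\n)](\x)=[QD_{c,z}(\x,\cdot)](\n)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[a)] $c$ is a positive integer and $\x,\n\in\{0,\dots,c\}^2$;
\item[b)] $c$ is a negative real number and $\x,\n\in\N_0^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
a) Take two disjoint boxes $I_1,I_2$ with $c$ places each. For $W\subset I_1\cup I_2$, write $[W]=(|W\cap I_1|,|W\cap I_2|)$. Let $A$ and $B$ be independent, and uniformly distributed among the sets with $[A]=\x$ and $[B]=\n$ respectively.

Fix a set $W$ and expand $(1-z)^{|W\cap B|}=\sum_{M\subset W\cap B}(-z)^{|M|}$. A given $m$-element subset of $I_i$ lies in $B$ with probability $\binom{n_i}m/\binom cm$, and the two boxes are independent. This gives the first of the formulas
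\[
\E\,(1-z)^{|W\cap B|}=D_{c,z}([W],\n),\qquad \E\,(1-z)^{|A\cap W|}=D_{c,z}(\x,[W]),
\]
and the second follows in the same way. For every permutation $\pi$ of the $2c$ places we have $|\pi A\cap B|=|A\cap\pi^{-1}B|$. Hence
\begin{equation}\label{perm}
\E\,D_{c,z}([\pi A],\n)=\E\,(1-z)^{|\pi A\cap B|}=\E\,(1-z)^{|A\cap\pi^{-1}B|}=\E\,D_{c,z}(\x,[\pi^{-1}B]).
\end{equation}
Subtract $D_{c,z}(\x,\n)$ from both ends of \eqref{perm}.

First sum over the $c^2$ transpositions of a place in $I_1$ with a place in $I_2$; for these, $\pi^{-1}=\pi$. Exactly $x_1(c-x_2)$ of them change $[A]$ to $\x-\vv$, exactly $x_2(c-x_1)$ change it to $\x+\vv$, and the others leave it unchanged. The same count applies to $B$, and we obtain \eqref{main} for $S_c$.

Now average instead over all permutations. Then $\pi A$ and $\pi^{-1}B$ are uniform subsets of sizes $|\x|$ and $|\n|$. Their numbers of places in $I_1$ are hypergeometric, and we obtain \eqref{main} for $T_c$.

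b) Fix $\x,\n,z$. Both sides of \eqref{main} are rational functions of $c$, and their denominators do not vanish for $c<0$ or $c>|\x|+|\n|$. By a), they agree at every integer $c>|\x|+|\n|$. So they are the same rational function.
\end{proof}

\section{Self-duality: proof of Theorem \ref{teo} part i)}\label{sec:self}

\subsection{The Symmetric Exclusion Process, SEP($j$)}

A site holds at most $2j$ particles, and a particle moves from site $1$ to site $2$ at total rate $x_1(2j-x_2)$, and symmetrically. Thus
\[
L^{SEP(j)}=S_{2j},\qquad\text{while}\qquad K_n(x)=(-p)^n\binom{2j}nF_{2j,\,1/p}(x,n).
\]
Up to the factor $(-p)^n$, the claim is Lemma \ref{key} a) with $c=2j$ and $z=1/p$. \qed

\subsection{The Symmetric Inclusion Process, SIP($k$)}

Here $\x\in\N_0^2$ and the two rates are $x_1(2k+x_2)$ and $x_2(2k+x_1)$. Thus
\[
L^{SIP(k)}=-S_{-2k},\qquad\text{while}\qquad M_n(x)=(2k)_n\,F_{-2k,\,1-1/p}(x,n).
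\]
The claim is Lemma \ref{key} b) with $c=-2k$ and $z=1-1/p$. \qed

\subsection{Independent Random Walkers, IRW}

Now $\x\in\N_0^2$ and the two rates are $x_1$ and $x_2$. As $c\to\infty$, the two rates of $c^{-1}S_c$ tend to these, and
\[
F_{c,\,c/\lambda}(x,n)\longrightarrow\sum_{m=0}^n\binom xm\binom nm m!\,(-1/\lambda)^m=C_n(x).
\]
Divide the identity of Lemma \ref{key} a) by $c$, take $z=c/\lambda$, and let $c\to\infty$. \qed

\section{Duality: proof of Theorem \ref{teo} part ii)}\label{sec:dual}

The normalized Laguerre polynomial of the theorem is
\begin{equation}\label{lag}
\frac{n!}{(2k)_n}L^{(2k-1)}_n(x/\theta)=\sum_{m=0}^n\binom nm\frac{(-x/\theta)^m}{(2k)_m}.
\end{equation}
We compare it with
\[
P_h(\uu,\n)=\prod_{i=1}^2\ \sum_{m=0}^{n_i}\binom{n_i}m\frac{u_i(u_i-h)\cdots(u_i-(m-1)h)}{(-\theta)^m\,(2k)_m},
\]
which is a polynomial in $(u_1,u_2,h)$. By \eqref{lag}, $P_0$ is the proposed duality function for BEP($k$) and KMP($k$). By \eqref{F}, $P_h(\uu,\n)=D_{-2k,\,-h/\theta}(\uu/h,\n)$ for $h>0$ and $\uu\in h\N_0^2$.

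Fix $\x\in[0,\infty)^2$ and $\n\in\N_0^2$, and put $u_i=h\lfloor x_i/h\rfloor$. For $Q=-S_{-2k}$ or $Q=T_{-2k}$, Lemma \ref{key} b) reads
\begin{equation}\label{mesh}
[QP_h(h\,\cdot\,,\n)](\uu/h)=[QP_h(\uu,\cdot)](\n).
\end{equation}
The right side is a finite sum whose coefficients do not depend on $h$, so it tends to $[QP_0(\x,\cdot)](\n)$ as $h\downarrow0$. It remains to recognize the limit of the left side. We abbreviate $g_h=P_h(\cdot,\n)$.

\subsection{The Brownian Energy Process, BEP($k$)}

This diffusion on $[0,\infty)^2$ has generator
\begin{equation}\label{bep}
L^{BEP(k)}=x_1x_2(\partial_1-\partial_2)^2-2k(x_1-x_2)(\partial_1-\partial_2).
\end{equation}
For $Q=-S_{-2k}=L^{SIP(k)}$, the left side of \eqref{mesh} is
\begin{multline*}
u_1u_2\,\frac{g_h(\uu+h\vv)-2g_h(\uu)+g_h(\uu-h\vv)}{h^2}\\
+2ku_1\,\frac{g_h(\uu-h\vv)-g_h(\uu)}h+2ku_2\,\frac{g_h(\uu+h\vv)-g_h(\uu)}h .
\end{multline*}
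Since $g_h(\uu)$ is a polynomial in $(\uu,h)$, this tends to $L^{BEP(k)}g_0(\x)$. \qed

\subsection{The Kipnis-Marchioro-Presutti process, KMP($k$)}

Let $U$ have the Beta$(2k,2k)$ distribution and, given $U$, let $R_s$ be Binomial$(s,U)$. The process and its dual have generators
\begin{align*}
L^{KMP(k)}f(\x)&=\E f\big(U|\x|,(1-U)|\x|\big)-f(\x),\\
L^{\text{dual-}KMP(k)}f(\n)&=\E f\big(R_{|\n|},|\n|-R_{|\n|}\big)-f(\n).
\end{align*}
The Beta Binomial law of $R_s$ is
\[
\mathbb P(R_s=r)=\binom sr\frac{(2k)_r(2k)_{s-r}}{(4k)_s}=\frac{\binom{-2k}r\binom{-2k}{s-r}}{\binom{-4k}s},
\]
so $L^{\text{dual-}KMP(k)}=T_{-2k}$. For this $Q$, and with $s=|\uu|/h$, the left side of \eqref{mesh} is
\[
\E\,g_h(hR_s,\,|\uu|-hR_s)-g_h(\uu).
\]
We have $0\le hR_s\le|\x|$ and $\E(hR_s-U|\uu|)^2\le h|\x|/4$. Hence it tends to $L^{KMP(k)}g_0(\x)$. \qed

\subsection{The Brownian Momentum Process, BMP}

This diffusion on $\mathbb R^2$ has generator $L^{BMP}=J^2$, where $J=x_1\partial_2-x_2\partial_1$. Put $y_i=x_i^2$. On functions of $\mathbf y$, the operator $J$ acts as $2x_1x_2(\partial_{y_2}-\partial_{y_1})$, and $J(x_1x_2)=y_1-y_2$. So on such functions
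\[
J^2=4y_1y_2(\partial_{y_1}-\partial_{y_2})^2-2(y_1-y_2)(\partial_{y_1}-\partial_{y_2})=4L^{BEP(1/4)}.
\]
Moreover $H_{2n}(x)=(-4)^nn!\,L_n^{(-1/2)}(x^2)$ and $(2n-1)!!=2^n(1/2)_n$. Therefore
\[
\frac{H_{2n}\big(x/\sqrt{2\sigma^2}\big)}{(2n-1)!!}=(-2)^n\,\frac{n!}{(1/2)_n}\,L_n^{(-1/2)}\Big(\frac{x^2}{2\sigma^2}\Big).
\]
Up to the factor $(-2)^n$, the claim is the relation for BEP with $k=1/4$ and $\theta=2\sigma^2$, multiplied by $4$. This completes the proof of Theorem \ref{teo}. \qed

\begin{oss}\label{rem:proc}
The relations also hold for the processes $X_t$ and $N_t$ on $G$ generated by $L$ and $L^{dual}$. By its conservation law, $X_t$ stays in a compact set, and $N_t$ stays in the finite set of configurations with a given number of particles. By Dynkin's formula and \eqref{dual}, the vector $w_t(\n)=\E_{\x}D(X_t,\n)$ indexed by that set solves $\dot w_t=L^{dual}w_t$. Hence $\E_{\x}D(X_t,\n)=\E_{\n}D(\x,N_t)$ for all $t\ge0$.
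\end{oss}

\end{document}
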